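\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{parskip}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}

\newcommand{\area}{\mathrm{area}}
\newcommand{\dinv}{\mathrm{dinv}}
\newcommand{\pdinv}{\mathrm{pdinv}}
\newcommand{\tdinv}{\mathrm{tdinv}}
\newcommand{\maxdinv}{\mathrm{maxdinv}}
\newcommand{\rank}{\mathrm{rank}}
\newcommand{\pides}{\mathrm{pides}}
\newcommand{\ret}{\mathrm{ret}}
\newcommand{\arm}{\mathrm{arm}}
\newcommand{\leg}{\mathrm{leg}}
\newcommand{\Q}[1]{\mathrm{Q}_{#1}}
\newcommand{\Hik}[1]{\mathrm{H}_{#1}}
\newcommand{\Mac}[1]{\widetilde{H}_{#1}}
\newcommand{\Y}[1]{\mathcal{Y}_{#1}}
\newcommand{\la}{\lambda}
\newcommand{\sg}{\sigma}

\title{A Short Proof of the Schur Function Expansion\\
in the $(m,3)$ Rational Shuffle Theorem}
\author{Claude}
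\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent The Extended Rational Shuffle Theorem identifies the symmetric function
$\Q{m,n}(1)$ with the Hikita polynomial $\Hik{m,n}[X;q,t]$. Qiu and Remmel found the
Schur function expansions of both sides when $n=3$. We give a short proof of their
theorem, on both sides and for every $m$, from the single recurrence
$G_{m+3}=qt\,G_m+E_m$ with an explicit term $E_m$. On the algebraic side, the recurrence
holds because $\nabla-qt$ annihilates one of the three Macdonald polynomials of degree
$3$. On the combinatorial side, it follows from one enumeration of two-row partitions,
which serves all three Schur coefficients and all three residues of $m$ modulo $3$.
No shuffle theorem is assumed.
\end{abstract}

\section{Introduction}

Shuffle theorems originate in the problem of describing the diagonal harmonics of the
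symmetric group as a bigraded module. By a theorem of Haiman \cite{Haiman}, this module
has Frobenius characteristic $\nabla e_n$. A formula for $\nabla e_n$ as a sum over
parking functions was conjectured by Haglund, Haiman, Loehr, Remmel and Ulyanov
\cite{HHLRU} and established by Carlsson and Mellit \cite{CM}. Its analogue for an
$m\times n$ rectangle is
\begin{equation}\label{shuffle}
\Q{m,n}(1)=\Hik{m,n}[X;q,t],
\end{equation}
whose two sides are defined in Section 2. Gorsky and Negu\c{t} \cite{GN} proposed
\eqref{shuffle} for coprime $m,n$, using polynomials of Hikita \cite{Hikita}. Bergeron,
Garsia, Leven and Xin \cite{BGLX} extended it to all positive $m,n$, and Mellit
\cite{Mellit} proved it. Later approaches to rational shuffle theorems appear in
\cite{BHMPS,DIIP}.

Equation \eqref{shuffle} is an expansion in quasi-symmetric functions, so it does not
display the Schur coefficients. Leven \cite{Leven} determined these when one of $m,n$ is
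$2$ and the other is odd. The main theorem of Qiu and Remmel \cite[Theorem 4]{QR}
determines them when $n=3$. To state it, put
\[
[n]:=\frac{q^n-t^n}{q-t}\quad(n\ge0),\qquad [n]:=0\quad(n<0),\qquad
\sg_{a,b}:=(qt)^b\,[a-b+1].
\]
Thus $\sg_{a,b}$ is the Schur polynomial $s_{(a,b)}(q,t)$ if $a\ge b\ge0$, and is $0$ if $a<b$.

\begin{theorem}[Qiu--Remmel]\label{thm:QR}
For $k\ge0$,
\begin{multline}\label{QR1}
\Q{3k+1,3}(1)=\Hik{3k+1,3}[X;q,t]=\sum_{i=0}^{k-1}\sg_{k+2i-1,k-i-1}\,s_3\\
+\sum_{i=0}^{k-1}\bigl(\sg_{k+2i,k-i-1}+\sg_{k+2i+1,k-i-1}\bigr)s_{21}
+\sum_{i=0}^{k}\sg_{k+2i,k-i}\,s_{111},
\end{multline}
\begin{multline}\label{QR2}
\Q{3k+2,3}(1)=\Hik{3k+2,3}[X;q,t]=\sum_{i=0}^{k-1}\sg_{k+2i,k-i-1}\,s_3\\
+\sum_{i=-1}^{k-1}\bigl(\sg_{k+2i+1,k-i-1}+\sg_{k+2i+2,k-i-1}\bigr)s_{21}
+\sum_{i=0}^{k}\sg_{k+2i+1,k-i}\,s_{111}.
\end{multline}
For $k\ge1$, which is the range where $\Hik{3k,3}$ is defined,
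\begin{multline}\label{QR3}
\Q{3k,3}(1)=\Hik{3k,3}[X;q,t]
=\sum_{i=0}^{k-1}\bigl(\sg_{k+2i-3,k-i-1}+\sg_{k+2i-2,k-i-1}+\sg_{k+2i-1,k-i-1}\bigr)s_3\\
+\bigl(\sg_{k+1,k-1}+2\sg_{k,k-1}+\sg_{k-1,k-1}\bigr)s_{21}\\
+\sum_{i=1}^{k-1}\bigl(\sg_{k+2i-2,k-i-1}+2\sg_{k+2i-1,k-i-1}+2\sg_{k+2i,k-i-1}
+\sg_{k+2i+1,k-i-1}\bigr)s_{21}\\
+\sum_{i=0}^{k}\bigl(\sg_{k+2i-2,k-i}+\sg_{k+2i-1,k-i}+\sg_{k+2i,k-i}\bigr)s_{111}.
\end{multline}
\end{theorem}

The purpose of this paper is to simplify the proof of Theorem \ref{thm:QR}. For $m\ge1$, let
\begin{equation}\label{E}
E_m:=[m]\,s_3+([m+1]+[m+2])\,s_{21}+[m+3]\,s_{111},
\end{equation}
and define $G_1,G_2,\ldots$ by
\begin{equation}\label{G}
G_m:=[m-1]\,s_{21}+[m]\,s_{111}\quad(m=1,2,3),\qquad
G_{m+3}:=qt\,G_m+E_m\quad(m\ge1).
\end{equation}
We prove the following statement, which becomes Theorem \ref{thm:QR} when \eqref{G} is iterated.

\begin{theorem}\label{thm:main}
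For every $m\ge1$,
\[
\Q{m,3}(1)=\Hik{m,3}[X;q,t]=
\begin{cases}
G_m&\text{if }3\nmid m,\\
G_{m-1}+G_m+G_{m+1}&\text{if }3\mid m.
\end{cases}
\]
\end{theorem}

On the algebraic side, Qiu and Remmel follow Leven in applying $\nabla$ repeatedly. They use
the matrix of $\nabla$ in the Schur basis and a product rule for the $\sg_{a,b}$, and they
present the induction for $m=3k+1$. On the combinatorial side, they assemble eighteen families
of parking functions into chains, using six-case formulas for the two components of dinv, and
they reweight the chains when $3\mid m$. They also use the symmetry of $\Hik{m,n}$ in $X$, a
straightening theorem for quasi-symmetric expansions, and an identity between Schur
coefficients for general $n$. For $3\nmid m$, Kaliszewski and Karmakar \cite{KK} computed the
combinatorial side by dividing the paths into six types. They start from the formula of
Kaliszewski and Li \cite{KL} for the coefficient of $s_{111}$, a rational $q,t$-Catalan number
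treated earlier by Gorsky and Mazin \cite{GM}.

Three observations shorten the proof. First, applying $\nabla-qt$ in place of $\nabla$ removes
both the matrix and the product rule. Second, the labelings of a path can be summed in two
cases, in a form that reduces every Schur coefficient to the Catalan sum. Third, when
$3\mid m$, the return statistic splits $\Hik{m,3}$ into three sums of the same kind as in the
coprime case, so no further enumeration is needed.

Several ingredients come from earlier work, and we reprove them here.
Lemma \ref{lem:nabla} is a special case of the conjugation rule of \cite{GN,BGLX2}, used in
the same role in \cite{Leven,QR}. The numbering of cells in Section 3 is the rank word of
\cite{KL} read backwards, and for $3\nmid m$, Lemmas \ref{lem:pdinv} and \ref{lem:catalan}
recast the results of that paper. Such numberings also occur as the triangular tableaux of
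Le Mogne and Pons \cite{LP}, who study two-row shapes. Removing a staircase is the device used
for the coefficient of $s_3$ in \cite{KK,QR}; we apply it to $s_{21}$ as well. For $3\nmid m$,
the contribution of each path to the coefficient of $s_{21}$ is found type by type in
\cite{KK}.

Section 2 contains the definitions and the three standard facts about Macdonald polynomials
that we quote. In Section 3 we prove three lemmas on $(m,3)$-Dyck paths. In Section 4 we
prove Theorems \ref{thm:QR} and \ref{thm:main}.

\section{Background}

\subsection{Combinatorial side}

An \emph{$(m,n)$-Dyck path} goes from $(0,0)$ to $(m,n)$ by unit north and east steps and never
passes below the segment joining these points. The cells of the rectangle above the path form
a partition $\la$, drawn in English notation, and we identify the path with $\la$. For a cell
$c\in\la$, the numbers of cells of $\la$ due east and due south of $c$ are $\arm(c)$ and
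$\leg(c)$. We write $\chi(A)=1$ if $A$ holds and $\chi(A)=0$ if not.

\begin{definition}[area, ret, pdinv]
Let $g=\gcd(m,n)$. Then $\area(\la)$ counts the whole cells below the path and above the
diagonal, $\ret(\la)$ is the least $i\ge1$ for which the path visits $(im/g,in/g)$, and, with
$x/0=\infty$,
\[
\pdinv(\la):=\sum_{c\in\la}\chi\left(\frac{\arm(c)}{\leg(c)+1}\le\frac mn<
\frac{\arm(c)+1}{\leg(c)}\right).
\]
\end{definition}

A \emph{parking function} $\pi$ on $\la$ places the \emph{cars} $1,\ldots,n$ on the north
steps, one on each, so that they increase up every column. A north step starting at $(x,y)$,
and the car on it, have \emph{rank} $my-nx+\lfloor xg/m\rfloor$.

\begin{definition}[pides, dinv]
The composition $\pides(\pi)$ of $n$ has as its proper partial sums the cars $i$ with
$\rank(i)<\rank(i+1)$. Let $\tdinv(\pi)$ count the pairs of cars $i<j$ with
$\rank(i)<\rank(j)<\rank(i)+m$, and let $\maxdinv(\la)$ be the largest value of $\tdinv$ among
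parking functions on $\la$. Then
\[
\dinv(\pi):=\pdinv(\la)+\tdinv(\pi)-\maxdinv(\la).
\]
\end{definition}

With $F_\alpha$ denoting Gessel's fundamental quasi-symmetric function, the \emph{extended
Hikita polynomial} is
\begin{equation}\label{hikita}
\Hik{m,n}[X;q,t]:=\sum_{\la}\bigl(1+t^{-1}+\cdots+t^{1-\ret(\la)}\bigr)\,t^{\area(\la)}
\sum_{\pi\text{ on }\la}q^{\dinv(\pi)}F_{\pides(\pi)}.
\end{equation}
In degree $3$ we have $s_3=F_3$, $s_{21}=F_{12}+F_{21}$ and $s_{111}=F_{111}$.

\subsection{Algebraic side}

Let $M=(1-q)(1-t)$. For $n\ge0$, define in plethystic notation
\begin{equation}\label{Q1n}
\Q{1,n}f[X]:=(-1)^n f\Bigl[X+\frac Mz\Bigr]\sum_{i\ge0}(-z)^ie_i[X]\,\Big|_{z^n}.
\end{equation}
For $m\ge2$ and $n\ge1$, take a lattice point $(a,b)$ of the rectangle that is strictly below
the diagonal and as close to it as possible, so that $na-mb=\gcd(m,n)$. Then set
\begin{equation}\label{Qmn}
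\Q{m,n}:=\frac1M\,[\Q{m-a,n-b},\Q{a,b}].
\end{equation}
These are the operators of \cite{BGLX,BGLX2}, where the choice of $(a,b)$ is shown not to
matter, multiplied by $(-1)^n$ as in \cite{QR}.\footnote{The description of the splitting in
\cite[Section 2.2]{QR} lists the two factors in the opposite order, which would change the sign
of $\Q{2,3}(1)$. The theorems and proofs of \cite{QR} use the order in \eqref{Qmn}.}

Give the cell in row $i$ and column $j$ of a partition $\mu$ the weight $q^{j-1}t^{i-1}$. Let
$B_\mu$ be the sum of these weights and $T_\mu$ their product. On the basis of modified
Macdonald polynomials, define
\[
\Delta\Mac{\mu}:=B_\mu\Mac{\mu},\qquad \nabla\Mac{\mu}:=T_\mu\Mac{\mu}.
\]
In particular, $\Delta1=0$ and $\nabla1=1$. We use the following facts.
\begin{itemize}
\item[(M1)] $\Q{1,0}=1-M\Delta$ \ (see \cite{GHT} or \cite[Proposition 1.1]{BGLX2}).
\item[(M2)] The product $e_1\Mac{\nu}$ is a linear combination of the $\Mac{\mu}$ for which
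$\mu$ is $\nu$ with one cell added \ (the Pieri rule \cite[Section VI.6]{Mac}).
\item[(M3)] In degree $3$ (see the tables in \cite[Section VI.8]{Mac}),
\[
\Mac{3}=s_3+(q+q^2)s_{21}+q^3s_{111},\qquad \Mac{21}=s_3+(q+t)s_{21}+qt\,s_{111},
\]
and $\Mac{111}$ is $\Mac{3}$ with $q$ replaced by $t$.
\end{itemize}

\begin{lemma}\label{lem:nabla}
We have $\Q{3,3}(1)=\Delta\Q{2,3}(1)$, and $\Q{m+3,3}(1)=\nabla\Q{m,3}(1)$ for all $m\ge1$.
\end{lemma}

\begin{proof}
Let $\Q{0,1}$ be multiplication by $e_1$. Since $e_1[X+M/z]=e_1+M/z$, Equation \eqref{Q1n}
gives $[\Q{0,1},\Q{1,n}]=M\Q{1,n+1}$. Together with \eqref{Qmn} and (M1), this shows that for
all $k\ge0$,
\begin{equation}\label{five}
\begin{gathered}
\Q{k+1,1}=[\Delta,\Q{k,1}],\qquad
M\Q{2k+1,2}=[\Q{k,1},\Q{k+1,1}],\qquad
M\Q{3k+1,3}=[\Q{k,1},\Q{2k+1,2}],\\
M\Q{3k+2,3}=[\Q{2k+1,2},\Q{k+1,1}],\qquad
\Q{3k+3,3}=[\Delta,\Q{3k+2,3}].
\end{gathered}
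\end{equation}
The last formula gives the first assertion.

By (M2) and the first formula, the $(\mu,\nu)$ entry of $\Q{k,1}$ in the Macdonald basis
vanishes unless $\mu$ is $\nu$ with one cell added. For such a pair,
$B_\mu-B_\nu=T_\mu/T_\nu$, so
\[
\nabla\Q{k,1}\nabla^{-1}=[\Delta,\Q{k,1}]=\Q{k+1,1}.
\]
As $\nabla$ commutes with $\Delta$, conjugation by $\nabla$ then raises $k$ by $1$ in each
successive formula of \eqref{five}. Apply the resulting identity
$\Q{m+3,3}=\nabla\Q{m,3}\nabla^{-1}$ to $1$.
\end{proof}

\section{Combinatorial results about $(m,3)$-Dyck paths}

From now on, $\la=(\la_1,\la_2)$ with $\la_1\ge\la_2\ge0$. This partition is an $(m,3)$-Dyck
path when $\la_1\le2m/3$ and $\la_2\le m/3$. Its north steps then start at $(0,0)$,
$(\la_2,1)$ and $(\la_1,2)$.

Given $k\ge0$, number the cells of two infinite left-justified rows by
\[
\text{first row: }\ 1,2,\ldots,k+1,\ k+3,\ k+5,\ldots,\qquad
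\text{second row: }\ k+2,\ k+4,\ k+6,\ldots.
\]
Let $d_k(\la)$ be the largest $d\ge0$ such that $\la$ contains the cells $1,\ldots,d$. For
example, when $k=2$ the numbering begins
\[
\begin{array}{|c|c|c|c|c|}\hline
\mathbf1&\mathbf2&\mathbf3&5&7\\\hline
\mathbf4&\mathbf6&8&10&12\\\hline
\end{array}
\]
and the partition $(3,2)$, shown in bold, has $d_2=4$. Comparing the first missing cells of
the two rows gives
\begin{equation}\label{d}
d_k(\la)=
\begin{cases}
\la_1&\text{if }\la_1\le k,\\
\min(2\la_1-k,\ 2\la_2+k+1)&\text{if }\la_1\ge k.
\end{cases}
\end{equation}

\begin{lemma}\label{lem:pdinv}
If $\la$ is an $(m,3)$-Dyck path and $k=\lfloor m/3\rfloor$, then $\pdinv(\la)=d_k(\la)$.
\end{lemma}

\begin{proof}
A cell with leg $0$ is counted exactly when its arm is at most $k$. Every arm is less than
$2m/3$, so a cell with leg $1$ is counted exactly when its arm is at least $k$. With
$a=\la_1-\la_2$, and since $\la_2\le k$, we get
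\[
\pdinv(\la)=\la_2+\min(a,k+1)+\#\{x\in\mathbb Z:\max(a,k)\le x<\la_1\}.
\]
This equals $\la_1$ if $\la_1\le k$, equals $2\la_1-k$ if $a\le k\le\la_1$, and equals
$2\la_2+k+1$ if $a>k$, in agreement with \eqref{d}.
\end{proof}

Next we sum over the parking functions on one path. Call $\la$ \emph{strict} if
$\la_1>\la_2>0$, and in that case put $\la^-:=(\la_1-2,\la_2-1)$. For $\la_2\le k$, define
\begin{equation}\label{W}
W_k(\la):=q^{d_k(\la)}s_{111}+\chi(\la\ne\emptyset)\,q^{d_k(\la)-1}s_{21}
+\chi(\la\text{ strict})\,q^{d_{k-1}(\la^-)}(q\,s_{21}+s_3).
\end{equation}
The last term occurs only when $k\ge1$.

\begin{lemma}\label{lem:label}
If $\la$ is an $(m,3)$-Dyck path and $k=\lfloor m/3\rfloor$, then
$\sum_{\pi\text{ on }\la}q^{\dinv(\pi)}F_{\pides(\pi)}=W_k(\la)$.
\end{lemma}

\begin{proof}
Put $\rho(x)=3x$ if $3\nmid m$, and $\rho(x)=3x-\lfloor x/k\rfloor$ if $m=3k$. The north steps
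have ranks $0$, $u=m-\rho(\la_2)$ and $v=2m-\rho(\la_1)$. The function $\rho$ is strictly
increasing on the integers, with $\rho(k)<m<\rho(k+1)$ and $\rho(\la_1)<2m$. Hence $u,v>0$, and
\begin{itemize}
\item $u\le m$, with equality exactly when $\la_2=0$;
\item $v-u\le m$, with equality exactly when $\la_1=\la_2$;
\item $v>m$ if $\la_1\le k$, and $v<m$ if $\la_1>k$.
\end{itemize}
In particular, two ranks differ by $m$ exactly when one step sits directly on the other. Also
$u\ne v$: reducing $u=v$ modulo $3$ would force $m=3k$ and
$\lfloor\la_1/k\rfloor=\lfloor\la_2/k\rfloor$, and then $u=v$ would say $\la_1=\la_2+k$, a
contradiction.

Give a pair of north steps the weight $q^{-1}$, $0$ or $1$ according as their ranks differ by
less than $m$, exactly $m$, or more than $m$. In any placement of the three cars, call a pair
\emph{inverted} if the larger car has the smaller rank. The placement with no inverted pair is
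a parking function and attains $\maxdinv$. So the product of the weights of the inverted pairs
is $q^{\dinv-\pdinv}$ for a parking function, and is $0$ for every other placement.

Order the steps by rank. Let $\alpha$, $\beta$ and $\gamma$ be the weights of the lower two,
the upper two and the outer two. The six placements are
\[
\begin{array}{|l|c|c|c|c|c|c|}\hline
\text{cars by increasing rank}&123&132&312&213&231&321\\\hline
F_{\pides}&F_{111}&F_{12}&F_{12}&F_{21}&F_{21}&F_3\\\hline
\text{product of weights}&1&\beta&\alpha\gamma&\alpha&\beta\gamma&\alpha\beta\gamma\\\hline
\end{array}
\]
If $\la_1\le k$, then $0<u\le m<v$, so $\alpha=q^{-1}\chi(\la_2>0)$,
$\beta=q^{-1}\chi(\la_1>\la_2)$ and $\gamma=1$. If $\la_1>k$, then $\la_1>\la_2$ and all ranks
lie between $0$ and $m$, so $\alpha=\beta=q^{-1}$ and $\gamma=q^{-1}\chi(\la_2>0)$. In both
cases the six terms add up to
\[
s_{111}+\chi(\la\ne\emptyset)\,q^{-1}s_{21}
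+\chi(\la\text{ strict})\,q^{-2-\chi(\la_1>k)}(q\,s_{21}+s_3).
\]
Multiply by $q^{\pdinv(\la)}=q^{d_k(\la)}$. The result is \eqref{W}, because \eqref{d} gives
$d_{k-1}(\la^-)=d_k(\la)-2-\chi(\la_1>k)$ for strict $\la$.
\end{proof}

Finally we sum over paths. Call a pair of integers $k,r\ge0$ \emph{admissible} if
$3k-2\le r\le3k+1$; this implies $r\ge k$. Let $\Y{k,r}$ be the set of partitions all of whose
cells have numbers at most $r$, that is,
\begin{equation}\label{Y}
\Y{k,r}=\{\la:\ 2\la_1\le r+k+1,\ \ 2\la_2\le r-k\}.
\end{equation}
Every $\la\in\Y{k,r}$ has $\la_2\le k$ and $|\la|\le r$.

\begin{lemma}\label{lem:catalan}
For every admissible pair $(k,r)$,
\[
\sum_{\la\in\Y{k,r}}q^{d_k(\la)}t^{r-|\la|}=C_r,\qquad\text{where}\quad
C_r:=\sum_{0\le j\le r/3}(qt)^j\,[r+1-3j].
\]
\end{lemma}

\begin{proof}
Fix $0\le d\le r$. A partition with $d_k(\la)=d$ consists of the cells $1,\ldots,d$ and $j$
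further cells, all in the row that does not contain the cell $d+1$. It is therefore determined
by $j$. We claim that the values of $j$ occurring in $\Y{k,r}$ are those with
\begin{equation}\label{range}
0\le j\le d\qquad\text{and}\qquad 2j\le r-d.
\end{equation}
If $d\le k$, then $\la=(d,j)$, and the conditions are $0\le j\le d$ and $2j\le r-k$. For $d=k$
this is \eqref{range}. For $d<k$ both systems reduce to $0\le j\le d$, since
$2d\le2k-2\le r-k$.

If $d>k$, the further cells are $d+2,d+4,\ldots,d+2j$, so we need $d+2j\le r$. Each such $j$
gives a partition, as the first row has more than $k$ cells and the second has at most $k$.
The inequality $j\le d$ is automatic, since $r\le3k+1<3d$. This proves the claim.

The sum is thus $\sum_{j\ge0}\sum_{d=j}^{r-2j}q^dt^{r-d-j}=C_r$.
\end{proof}

\section{The Schur function expansion in the $(m,3)$ case}

We first check that Theorem \ref{thm:main} gives the formulas of Theorem \ref{thm:QR}. The
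first few $G_m$ are listed in Table \ref{table:G}.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.2}
\caption{Schur coefficients of $G_m$.}\label{table:G}
\vspace{2mm}
\begin{tabular}{|c|c|c|c|}\hline
$m$&$s_3$&$s_{21}$&$s_{111}$\\\hline
$1$&$0$&$0$&$[1]$\\
$2$&$0$&$[1]$&$[2]$\\
$3$&$0$&$[2]$&$[3]$\\\hline
$4$&$[1]$&$[2]+[3]$&$[4]+qt\,[1]$\\
$5$&$[2]$&$[3]+[4]+qt\,[1]$&$[5]+qt\,[2]$\\
$6$&$[3]$&$[4]+[5]+qt\,[2]$&$[6]+qt\,[3]$\\\hline
\end{tabular}
\end{table}

Iterating \eqref{G} gives
\begin{align*}
G_{3k+e}&=(qt)^kG_e+\sum_{i=0}^{k-1}(qt)^{k-1-i}E_{3i+e}\qquad(e=1,2),\\
G_{3k-1}+G_{3k}+G_{3k+1}&=(qt)^{k-1}(G_2+G_3+G_4)
+\sum_{i=1}^{k-1}(qt)^{k-1-i}(E_{3i-1}+E_{3i}+E_{3i+1}).
\end{align*}
These are the right sides of \eqref{QR1}, \eqref{QR2} and \eqref{QR3}. Indeed,
\[
\sg_{k+2i+c,k-i-1}=(qt)^{k-1-i}[3i+c+2],\qquad \sg_{k+2i+c,k-i}=(qt)^{k-i}[3i+c+1].
\]
So by \eqref{E}, the summand with index $i$ above supplies the summands with index $i$ for
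$s_3$ and $s_{21}$, and the summand with index $i+1$ for $s_{111}$. The initial term, read
from Table \ref{table:G}, supplies the rest.

It remains to prove Theorem \ref{thm:main}, which we do separately on each side.

\subsection{Algebraic proof: $\Q{m,3}(1)$}

Put $f_q:=s_{21}+q\,s_{111}$ and $f_t:=s_{21}+t\,s_{111}$. By (M3), the definitions
\eqref{E} and \eqref{G} read
\begin{equation}\label{EG}
E_m=\frac{q^m\Mac{3}-t^m\Mac{111}}{q-t}\quad(m\ge1),\qquad
G_m=\frac{q^{m-1}f_q-t^{m-1}f_t}{q-t}\quad(m=1,2,3).
\end{equation}
Also by (M3), $f_q=(\Mac{3}-\Mac{21})/(q^2-t)$. The operators $\nabla-qt$ and $\Delta-1-q-t$
annihilate $\Mac{21}$, and they multiply $\Mac{3}$ by $q(q^2-t)$ and $q^2-t$ respectively.
Therefore
\begin{equation}\label{key}
(\nabla-qt)f_q=q\Mac{3},\qquad(\Delta-1-q-t)f_q=\Mac{3}.
\end{equation}
In the same way, these operators send $f_t$ to $t\Mac{111}$ and $\Mac{111}$.

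For $m=1,2,3$, Equations \eqref{EG} and \eqref{key} give $\nabla G_m=qt\,G_m+E_m=G_{m+3}$.
Since $T_3=q^3$ and $T_{111}=t^3$, we also have $\nabla E_m=E_{m+3}$. Applying $\nabla$ to the
recurrence \eqref{G} now shows by induction that
\begin{equation}\label{shift}
\nabla G_m=G_{m+3}\qquad\text{for all }m\ge1.
\end{equation}

By \eqref{shift} and Lemma \ref{lem:nabla}, it suffices to treat $m=1,2,3$. From \eqref{Q1n}
we have $\Q{1,n}(1)=e_n$, so $\Q{1,3}(1)=G_1$. Using
$e_2[X+M/z]=e_2+Me_1/z-(q+t)M/z^2$, the same formula gives
\[
\Q{1,2}\,e_1=e_1e_2-Me_3,\qquad \Q{1,1}\,e_2=e_1e_2-Me_1e_2-(q+t)Me_3.
\]
Hence
\[
\Q{2,3}(1)=\frac1M(\Q{1,2}\,e_1-\Q{1,1}\,e_2)=e_1e_2+(q+t-1)e_3=G_2.
\]
Finally, $(q+t)G_2=G_3+qt\,G_1$, so Lemma \ref{lem:nabla}, \eqref{EG} and \eqref{key} give
\[
\Q{3,3}(1)=\Delta G_2=(1+q+t)G_2+E_1=G_2+G_3+(qt\,G_1+E_1)=G_2+G_3+G_4.
\]
This proves the formula for $\Q{m,3}(1)$ in Theorem \ref{thm:main}.\qed

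\subsection{Combinatorial proof: $\Hik{m,3}[X;q,t]$}

We show that for every admissible pair $(k,r)$,
\begin{equation}\label{sum}
\sum_{\la\in\Y{k,r}}t^{r-|\la|}\,W_k(\la)=G_{r+1}.
\end{equation}
If $r<3$, then $\Y{k,r}$ has no strict member and $C_{r-3}=0$. If $r\ge3$, then $(k-1,r-3)$ is
admissible, and by \eqref{Y} the map $\la\mapsto\la^-$ is a bijection from the strict members
of $\Y{k,r}$ onto $\Y{k-1,r-3}$. So by \eqref{W} and Lemma \ref{lem:catalan}, the left side
of \eqref{sum} equals
\[
L_r:=C_r\,s_{111}+q^{-1}(C_r-t^r)\,s_{21}+C_{r-3}\,(q\,s_{21}+s_3).
\]
For $r\ge0$ we have $C_r=qt\,C_{r-3}+[r+1]$ and $[r+1]=q[r]+t^r$. These identities give
$L_r=[r+1]s_{111}+[r]s_{21}=G_{r+1}$ for $r=0,1,2$, and
\[
L_{r+3}-qt\,L_r=[r+4]\,s_{111}+\bigl([r+3]+t^{r+1}+q[r+1]\bigr)s_{21}+[r+1]\,s_3=E_{r+1}
\]
for all $r\ge0$. This is the recurrence \eqref{G}, and \eqref{sum} follows.

\subsubsection{The cases $m=3k+1$ and $m=3k+2$}

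By \eqref{Y}, the set of $(m,3)$-Dyck paths is $\Y{k,m-1}$. Each path has $\ret(\la)=1$ and
$\area(\la)=m-1-|\la|$. Lemma \ref{lem:label} and \eqref{sum} give $\Hik{m,3}[X;q,t]=G_m$.

\subsubsection{The case $m=3k$}

The paths are the partitions $\la\subseteq(2k,k)$, and $\area(\la)=3k-|\la|$. A path visits
$(k,1)$ exactly when $\la_2=k$, and it visits $(2k,2)$ exactly when $\la_1=2k$. Thus for
$i=0,1,2$, the paths with $\ret(\la)>i$ are those contained in $(2k,k)$, $(2k,k-1)$ and
$(2k-1,k-1)$ respectively. By \eqref{Y}, they form the set $\Y{k,3k-i}$. Now \eqref{hikita},
Lemma \ref{lem:label} and \eqref{sum} give
\[
\Hik{3k,3}[X;q,t]=\sum_{i=0}^{2}\ \sum_{\la\in\Y{k,3k-i}}t^{3k-i-|\la|}\,W_k(\la)
=G_{3k+1}+G_{3k}+G_{3k-1}.
\]
This completes the proof of Theorem \ref{thm:main}, and with it that of
Theorem \ref{thm:QR}.\qed

\end{document}
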